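# The 2-Channel Kondo Model with a Level Splitting: Exact Scaling Functions for the Zero-Bias Anomaly of Metal Nanoconstrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $T^{1/2}$ zero-bias anomalies (ZBAs) of Cu and Ti point contacts have been attributed to 2-channel Kondo (2CK) scattering from two-level systems. The scaling law behind this interpretation assumes a vanishing level splitting $\Delta$. An exact crossover function for $\Delta\neq0$ is known, but it cancels from the conductance in the sum over pseudospin. We calculate the term that survives, to all orders in $\Delta^2/(TT_K)$ and with no undetermined constant. The linear conductance is obtained in terms of Gamma functions, and the $T=0$ scattering amplitude in terms of elliptic integrals. For arbitrary $\Delta/T_K$ we also derive the exact $T^2$ and $V^2$ coefficients of the conductance and show that both are negative. Thus any nonzero $\Delta$ splits the ZBA at low temperature. A broad distribution of splittings inverts it, replacing the square-root dip by a peak of the form $-|V|\ln(T_K/|V|)$.

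## I. INTRODUCTION

The 2CK model is one of the few non-Fermi liquids that can be both solved and looked for in the laboratory. An early candidate was the ZBA found by Ralph and Buhrman in quenched Cu nanoconstrictions [1]. Von Delft *et al.* [2,3] attributed it to two-level systems (TLSs), whose two positions act as a pseudospin. Their main evidence is the scaling law

$$G(V,T)-G(0,T)=T^{1/2}F(eV/k_BT),\tag{1}$$

which is suggested by the conformal field theory of Affleck and Ludwig (AL) [4].

Equation (1) presupposes a degenerate TLS. A splitting $\Delta$ is a relevant perturbation and introduces a scale $T_*\sim\Delta^2/T_K$ [5]. Reference [2] identifies the smallness of $\Delta$ as its most vulnerable assumption, but treats the splitting only qualitatively. It bounds $\Delta$ by a dimensional estimate, and it ascribes a flattening of the ZBA in some Ti samples to $\Delta\ne0$. It also suggests that the nearly degenerate members of a broad distribution might select themselves as the active ones. Whether real TLSs can have $\Delta\ll T_K$ has been disputed [6]. To address these points with data, one needs the line shape for $\Delta\neq0$.

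The principal analytic advance since then is due to Sela, Mitchell and Fritz [7] and Mitchell and Sela [8]. They found the exact scattering amplitude along the crossover at $T_*$, in the limit $T_*/T_K\to0$. For a level splitting, however, their amplitude has opposite signs for the two pseudospins and drops out of the conductance. The AL term does not drop out, but it was calculated only for $\Delta=0$. The regime in which both perturbations matter has been studied with the numerical renormalization group [9], and the large-channel-number limit has been treated perturbatively [10]. We know of no analytic solution for two channels.

This paper gives one. Its result contains the AL and Sela–Mitchell–Fritz amplitudes as limits, and it extends the $T^{1/2}$ law to arbitrary $T_*/T$. Our principal finding is that *a level splitting produces a conductance maximum inside the zero-bias dip*, for every $\Delta\neq0$ and every position of the defect. This differs from the one-channel model, whose resonance splits only above a field of order $T_K$ [11].

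Section II defines the model and lists the published results used as input. Section III states our results as properties (R.1) to (R.4). Section IV derives the amplitude near the 2CK fixed point, and Section V treats arbitrary $\Delta/T_K$. Section VI returns to the experiments, and Section VII concludes. Appendix A contains the integrals and Appendix B the Bethe-ansatz calculation.

## II. THE NANOCONSTRICTION

### A. Hamiltonian and Current

We set $\hbar=k_B=e=v_F=1$ and measure conductances in units of $e^2/h$. As in Ref. [3], the TLS couples to one combination of the modes incident from the two leads,
$$\psi=\sqrt p\,\psi_L+\sqrt q\,\psi_R,\qquad p+q=1 .$$
The weight $b=4pq$ equals 1 for a defect at the center of the constriction and is small for a defect well inside one lead. The Hamiltonian is

$$H=-i\sum_{\alpha i}\int dx\,\psi^\dagger_{\alpha i}\partial_x\psi_{\alpha i}+J_K\,\vec S\cdot\vec J(0)-\Delta S^z ,\qquad \vec J=\tfrac12\sum_i\psi_i^\dagger\vec\sigma\,\psi_i .\tag{2}$$

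Here $\alpha=\pm$ is the pseudospin, the channel index $i$ is the Pauli spin, and $\Delta>0$. Let $\psi_{\rm in}$ and $\psi_{\rm out}$ be the fields just before and just after the defect. We define

$$S_\alpha(\omega)=\int dt\,e^{i\omega t}\langle\{\psi_{{\rm out},\alpha}(t),\psi^\dagger_{{\rm in},\alpha}(0)\}\rangle,\qquad \bar S=\tfrac12(S_++S_-).\tag{3}$$

The orthogonal mode $\psi_o=\sqrt q\,\psi_L-\sqrt p\,\psi_R$ is not scattered. Since each incoming mode is thermal, $\langle\psi_o^\dagger\psi_{\rm out}\rangle_\omega=\sqrt{pq}\,(f_L-f_R)S_\alpha$. Together with charge conservation, this gives a backscattered current $2pq\int d\omega\,(f_L-f_R)(1-{\rm Re}\,S_\alpha)$ for each of the four species, which is the Meir–Wingreen formula [12].

At the 2CK fixed point $S_\alpha=0$. Measured from its value there, the conductance is therefore

$$\delta G=2b\,\partial_V\!\int d\omega\,(f_L-f_R)\,{\rm Re}\,\bar S(\omega).\tag{4}$$

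In general $\bar S$ depends on $V$. Its equilibrium value suffices *for any $b$ at $V=0$, and for any $V$ if $b\ll1$* [13]. In these two cases

$$\delta G=2b\int d\omega\,[-f'(\omega-V)]\,{\rm Re}\,\bar S(\omega).\tag{5}$$

### B. Summary of Assumptions

We work in the scaling limit of Eq. (2) and take the following established results as input.

**(A1) Fixed point** [14–16]. The four fermions can be rewritten as eight Majorana fields. Three of these form the pseudospin sector, which consists of the current $J^z$ and a Majorana field $\xi$ that commutes with it. The electron has scaling dimension $1/8$ in the $J^z$ sector and $1/16$ in the $\xi$ sector.

At the fixed point the defect leaves behind a Majorana operator $a$, with $a^2=1$, and
$$\psi_{{\rm out},\alpha}=a\,\Sigma_\alpha .$$
Here $\Sigma_\alpha$ is the dimension-$\frac12$ incoming field that occurs in the operator product of $\xi$ and $\psi_{{\rm in},\alpha}$. Both $\Sigma$ and $\psi_{\rm in}$ are twist fields for $\xi$: exchanging either with $\xi(t')$ gives opposite signs for earlier and later $t'$.

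**(A2) Perturbations** [4,5,15]. The leading perturbation allowed at $\Delta=0$ is $i\lambda\,a\,\xi(0)J^z(0)$, of dimension $3/2$. The next is $\vec J^{\,2}(0)$, of dimension 2.

**(A3) Ground state** [5,13,17]. For $\Delta\ne0$ the ground state is a Fermi liquid. It obeys the Friedel sum rule

$$S_\alpha(0)=-i\alpha\,e^{i\pi\alpha M}\qquad(T=0),\tag{6}$$

where $M(\Delta)$ is the defect's polarization. The free energy is given by the Bethe-ansatz equations (B1).

As rederived in Appendix B, these equations yield

$$M(\Delta)=\frac1{2\pi}\int\frac{dy}{2\pi i\,y}\,\Gamma(\tfrac12-y)^2\Big(\frac{2y\Delta}{T_K}\Big)^{2y}\;\xrightarrow{\ \Delta\ll T_K\ }\;\frac{2\Delta}{\pi T_K}\Big(\ln\frac{T_K}{\Delta}-\gamma\Big).\tag{7}$$

The contour is vertical with $0<{\rm Re}\,y<\frac12$, and $\gamma$ is Euler's constant. Equation (7) is our definition of $T_K$.

## III. PROPERTIES OF THE ZBA AT FINITE SPLITTING

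Let $\Psi$ be the digamma function, and define

$$T_*=\frac{\Delta^2}{T_K},\quad g=\frac{T_*}{2\pi T},\quad \Lambda=e^{-2\gamma}T_K,\quad s_t=\frac{\sinh\pi Tt}{\pi T},\quad c_t=\pi T\coth\pi Tt .$$

**(R.1) Scattering amplitude.** Let $T$, $|\omega|$ and $T_*$ be small compared with $T_K$, with arbitrary ratios. Then $S_\alpha=-i\alpha\,\mathcal G+\bar S$, where

$$\mathcal G=\sqrt{\frac{T_*}{\pi}}\int_0^\infty\! du\,\frac{e^{-T_*u}}{\sqrt{s_u}}\,\Phi(u),\qquad \Phi(u)=e^{i\omega u/2}P_{-\frac12+\frac{i\omega}{2\pi T}}(\cosh\pi Tu),\tag{8}$$

$$\bar S=\frac{\Delta}{T_K}\Big[\ln\frac{\Lambda}{2\pi T}-\Psi\Big(\frac12+\frac{T_*-i\omega}{2\pi T}\Big)\Big]\mathcal G-\frac{2}{\sqrt{\pi T_K}}\int_0^\infty\! du\,\frac{e^{-T_*u}}{\sqrt{s_u}}\,\Phi'(u).\tag{9}$$

Here $P$ is the Legendre function. The function $\mathcal G$ is the crossover function of Refs. [7,8], and Eq. (9) is the new term. Its relative error is of order $\max(T,|\omega|,T_*)/T_K$, up to logarithms. At $T=0$,

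$$\bar S=\frac{2\Delta}{\pi T_K}\Big[2E(z)-2K(z)+K(z)\ln\frac{\Lambda}{T_*-i\omega}\Big],\qquad z=\frac{i\omega}{T_*},\tag{10}$$

where $K$ and $E$ are the complete elliptic integrals with parameter $z$.

**(R.2) Linear conductance.** Let $R=\Gamma(1+g)/\Gamma(\frac12+g)$. In the same regime, and for any $b$,

$$\delta G(0,T)=2b\sqrt{\frac{2\pi T}{T_K}}\left\{4g\Big(R-\frac gR\Big)\Big[\ln\frac{\Lambda}{2\pi T}-\Psi(1+g)+\frac83\Big]+\frac{2R}{3}-\frac{10\,g}{3R}\right\}.\tag{11}$$

**(R.3) Splitting of the anomaly.** For any $\Delta/T_K$ and any $b$, and for $T,|V|\ll\min(\Delta,T_*)$,

$$\frac{\delta G}{2b}=\sin\pi M-\Big(\frac{A_\omega}{3}+A_T\Big)\pi^2T^2-\Big[\Big(1-\frac{3b}4\Big)A_\omega+\frac{9b}4A_T\Big]V^2 .\tag{12}$$

This includes the nonequilibrium dependence of $\bar S$ on $V$. The coefficients are determined by $M(\Delta)$ through two delay times,

$$\tau_s=2\pi M',\qquad \tau_\xi=\frac{2}{\Delta^2}\Big[T_K+2\pi\int_0^\Delta x\,M'(x)\,dx\Big].\tag{13}$$

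Primes denote $d/d\Delta$. With $\bar\tau=\tau_s/4+\tau_\xi/8$ and $\sigma^2=\tau_s^2/4+\tau_\xi^2/8-\bar\tau^2$,

$$\begin{aligned}A_\omega&=\Big(\frac{\bar\tau^2}2+\frac{\sigma^2}4\Big)\sin\pi M-\Big(\frac{\tau_s'}{16}+\frac{3\tau_\xi'}{32}\Big)\cos\pi M,\\ A_T&=\frac{\sigma^2}4\sin\pi M-\Big(\frac{\tau_s'}{16}+\frac{\tau_\xi'}{96}\Big)\cos\pi M .\end{aligned}\tag{14}$$

*Both are strictly positive for every $\Delta>0$.* Hence $V=T=0$ is always a local maximum of $G$.

**(R.4) Broad distributions.** Consider independent defects with common $T_K$ and $b\ll1$. Let their number per unit $\Delta$ be a constant $P_0$ near $\Delta=0$. At $T=0$ and $|V|\ll T_K$, the ensemble average is

$$G(V)-G(0)=-\frac{\pi}{8}\,bP_0\,|V|\Big(\ln\frac{16\Lambda}{|V|}-2\Big).\tag{15}$$

## IV. SCATTERING NEAR THE 2CK FIXED POINT

### A. Effective Hamiltonian

The substitution $\psi_\alpha\to e^{-i\alpha\Delta x/2}\psi_\alpha$ turns the local field in Eq. (2) into a uniform one. The accompanying $O(J_K)$ correction vanishes in the scaling limit [18].

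A uniform field couples to a conserved quantity. It therefore only offsets the incoming chemical potentials by $\alpha\Delta/2$, and we measure $\omega$ from these. Then $J^z=\Delta/2\pi+j$, where $j$ has its zero-field correlations, and $\xi$ is unaffected. By (A2),

$$H=H_*+i\hat\eta\,a\,\xi(0),\qquad \hat\eta=\eta+\lambda j(0),\qquad \eta=\frac{\lambda\Delta}{2\pi},\tag{16}$$

with $\{\xi(x),\xi(x')\}=\delta(x-x')$. We keep all orders in $\eta$ and the first order in $\lambda j$. We write $T_*=\eta^2$ and verify below that this equals $\Delta^2/T_K$.

### B. The Outgoing Electron

To first order, $j$ can be treated as a given incoming field. The Heisenberg equations are $\xi_{\rm out}-\xi_{\rm in}=-\hat\eta a$ and $\dot a=\hat\eta(\xi_{\rm in}+\xi_{\rm out})$. They combine to $\dot a=2\hat\eta\,\xi_{\rm in}-\hat\eta^2a$, so that

$$a(t)=2\int_{-\infty}^t\!dt'\,e^{-T_*(t-t')}\Big[\eta+\lambda j(t')-2\lambda T_*\!\int_{t'}^t\!dr\,j(r)\Big]\xi_{\rm in}(t').\tag{17}$$

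In the interaction picture, $\psi_{\rm out}(t)=U^\dagger(t)\,a\Sigma(t)\,U(t)$, where $U(t)$ contains $a\xi(t')$ only for $t'<t$.

By causality, an electron that has left the defect commutes with $a\xi(t')$ for $t'>t$. Since $a$ anticommutes with $a\xi$, the field $\Sigma(t)$ must also anticommute with it for $t'>t$. As $\Sigma$ is a twist field, it then *commutes* with $a\xi(t')$ for $t'<t$, and so passes through $U$. Thus

$$\psi_{{\rm out},\alpha}(t)=a(t)\,\Sigma_\alpha(t).\tag{18}$$

For $\lambda j=0$, this is an operator form of the Chatterjee–Zamolodchikov solution of the boundary Ising model [19], on which Refs. [7,8] are based.

The product (18) is singular at coinciding times. Its power divergence would add a cutoff-dependent constant to $S_\alpha$. This constant must vanish at the fixed point, so we take Hadamard's finite part. The $r$ integral diverges logarithmically, and we stop it at $r=t-\epsilon$.

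These prescriptions leave exactly one constant undetermined. Fields with the quantum numbers of $\psi_\alpha$ have half-integer dimensions. A finite local term of order $\lambda$ must therefore be $\lambda\eta$ times $\psi_{\rm in}$ or $a\Sigma$. The map $a\to-a$ reverses the signs of $\lambda$, $\eta$ and $\psi_{\rm out}$, which excludes $\psi_{\rm in}$. The remaining term is the one generated by changing $\epsilon$. It also absorbs the effect of $\vec J^{\,2}$ at this order, which comes from its part proportional to $\Delta j$.

### C. Correlation Functions

Conformal invariance fixes the three-point function of the incoming fields. Its modulus follows from the zero-mode algebra $\xi_0^2=\frac12$. Up to a constant phase,

$$\langle\xi(t')\Sigma_\alpha(t)\psi_\alpha^\dagger(0)\rangle=2^{-1/2}(2\pi i)^{-3/2}\,(s_{t'-t}\,s_{t'}\,s_t)^{-1/2},$$

with each time difference shifted by $-i0$.

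Moving $\psi^\dagger$ to the left reverses the sign and replaces $-i0$ by $+i0$ in the last two factors. The two orderings cancel unless $t'<0<t$, where the branch cut makes them add. Put $v=-t'$ and $u=t+v$. Then

$$\langle\{\xi(t')\Sigma_\alpha(t),\psi_\alpha^\dagger(0)\}\rangle=-\frac{i\alpha}{2\pi^{3/2}}\,\theta(t)\theta(v)\,W,\qquad W=(s_ts_vs_u)^{-1/2}.\tag{19}$$

The overall phase is the one required by Eq. (6).

By the Ward identity, inserting $j(r)$ multiplies the correlator by

$$\frac\alpha2D(r),\qquad D(r)=\frac{i}{2\pi}\,(c_{r-t}-c_r).\tag{20}$$

At $r=t'$ this factor is $(i\alpha/4\pi)(c_v-c_u)$. Its integral from $t'$ to $t-\epsilon$ is $-(i\alpha/4\pi)\ln(s_us_t/\epsilon s_v)$. The pole at $r=0$ adds terms $\mp i\pi$ to the logarithm, but these cancel between the two orderings.

Inserting Eqs. (17)–(20) into Eq. (3), we obtain

$$S_\alpha=-\frac{i\alpha\,\eta}{\pi^{3/2}}\,I(0)+\frac{\lambda}{4\pi^{5/2}}\big[Y-2T_*I'(0)\big],\tag{21}$$

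where

$$I(\nu)=\int_0^\infty\!\!\int_0^\infty\! dt\,dv\,e^{i\omega t-T_*u}\,W\Big(\frac{\epsilon s_v}{s_ts_u}\Big)^{\nu},\qquad Y=\int_0^\infty\!\!\int_0^\infty\! dt\,dv\,e^{i\omega t-T_*u}\,W\,(c_v-c_u).$$

The first term of Eq. (21) is odd in $\alpha$, and the second is $\bar S$. Appendix A shows that

$$I(0)=\pi\!\int_0^\infty\! du\,\frac{e^{-T_*u}}{\sqrt{s_u}}\,\Phi,\qquad Y=2\pi\!\int_0^\infty\! du\,\frac{e^{-T_*u}}{\sqrt{s_u}}\,(T_*\Phi-2\Phi'),\tag{22}$$

$$\frac{I'(0)}{I(0)}=\ln(2\pi T\epsilon)+\Psi\Big(\frac12+\frac{T_*-i\omega}{2\pi T}\Big)-\Psi(\tfrac12).\tag{23}$$

### D. Fixing the Constants

Define $\ln\Lambda=1+\Psi(\frac12)-\ln\epsilon$. At $T=0$ one has $\Phi={}_1F_1(\frac12;1;i\omega u)$, and the $u$ integrals are Laplace transforms. They give
$$\mathcal G={}_2F_1(\tfrac12,\tfrac12;1;z)=\frac2\pi K,\qquad z\,{}_2F_1(\tfrac12,\tfrac32;2;z)=\frac4\pi(K-E),$$
the second arising from the term with $\Phi'$. In particular,

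$$\bar S(0)=\Big(\frac{\lambda}{2\pi}\Big)^2\Delta\,\ln\frac{\Lambda}{\eta^2}.$$

By Eqs. (6) and (7), this must equal $\pi M=(\Delta/T_K)\ln(e^{-2\gamma}T_K^2/\Delta^2)$. Hence

$$\lambda=\frac{2\pi}{\sqrt{T_K}},\qquad \eta^2=\frac{\Delta^2}{T_K},\qquad\Lambda=e^{-2\gamma}T_K .$$

Equations (21)–(23) now become Eqs. (8)–(10). Their thermal average, carried out in Appendix A, is Eq. (11).

To estimate the error, hold $T_*$ fixed. A vertex of dimension $d$ containing $m$ factors of $\Delta$ is of order $T_K^{1-d+m/2}$. The vertices with half-integer $d$ are those containing $a$. A nonzero term of $S_\alpha$ needs an odd number of them, and $\bar S$ is even in $\Delta$. So $\bar S$ contains only odd powers of $T_K^{-1/2}$, and the first omitted term is of order $T_K^{-3/2}$. This completes the derivation of (R.1) and (R.2).

### E. Checks

1. At $\Delta=0$, the $v$ integral in $Y$ is proportional to $x^{1/2}(1-x)^{1/2}\,{}_2F_1(\frac32,\frac32;1;x)$, with $x=e^{-2\pi Tt}$. This is the kernel of AL's self-energy [4].

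2. The Majorana level in Eq. (16) lowers the ground-state energy by $(T_*/2\pi)\ln(T_K/T_*)$, to logarithmic accuracy. This gives $\pi M=(\lambda/2\pi)^2\Delta\ln(T_K/T_*)$ without using the sum rule, in agreement with $\bar S(0)$.

3. For $T,|\omega|\ll T_*$, one has $\Phi\simeq1+i\omega u/2-(3\omega^2+\pi^2T^2)u^2/16$. With $L=\ln(\Lambda/T_*)$ this gives

$$\mathcal G\simeq1+\frac{i\omega}{4T_*}-\frac{9\omega^2+7\pi^2T^2}{64\,T_*^2},\qquad \bar S\simeq\frac{\Delta}{T_K}\Big[L\,\mathcal G-\frac{9\omega^2+\pi^2T^2}{24\,T_*^2}\Big].\tag{24}$$

The quadratic coefficients of $\mathcal G$ are those of Ref. [8]. The expansion of $\bar S$ is recovered by a different method in the next section.

## V. THE FERMI LIQUID AT ARBITRARY $\Delta/T_K$

### A. Scattering Amplitude

Below $\min(\Delta,T_*)$ the defect is frozen, and it acts through local operators that conserve $J^z$. Let $\mathcal E_\xi$ be the energy density of $\xi$. Up to total derivatives, the operators of dimension at most 3 are $j$, $j^2$, $j^3$, $\mathcal E_\xi$ and $j\mathcal E_\xi$.

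By Section IV A, adding a constant to $j$ is the same as changing $\Delta$. The local Hamiltonian can therefore depend on these two only through $\Delta+2\pi j$. This is a version of Nozières' argument [20], which was extended to finite fields for one channel in Refs. [11,21]. The local Hamiltonian is thus
$$E_0(\Delta+2\pi j)-\tau_\xi(\Delta+2\pi j)\,\mathcal E_\xi,\qquad E_0'=-M .$$
Its normal-ordered expansion is

$$H_{\rm loc}=-2\pi Mj-\tau_s\,\pi j^2-\tau_\xi\,\mathcal E_\xi-\frac{2\pi^2}{3}\tau_s'\,j^3-2\pi\tau_\xi'\,j\,\mathcal E_\xi .\tag{25}$$

The first term produces the phase $e^{i\pi\alpha M}$ of Eq. (6).

The next two terms are proportional to the energy densities of the two sectors, so they delay those sectors by $\tau_s$ and $\tau_\xi$. They contribute $-\frac{\pi}{12}(\tau_s+\frac12\tau_\xi)T^2$ to the free energy. Comparison with Eq. (B5) gives $\tau_\xi$ as stated in Eq. (13).

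With the dimensions listed in (A1), the delays replace the propagator $1/s_t$ by $s_{t-\tau_s}^{-1/4}\,s_{t-\tau_\xi}^{-1/8}\,s_t^{-5/8}$. To second order this equals $s^{-1}+\frac12\sigma^2s^{-3}$, evaluated at $t-\bar\tau$. Since $2s^{-3}=(\partial_t^2-\pi^2T^2)s^{-1}$, the amplitude acquires the factor
$$e^{i\omega\bar\tau}\big[1-\tfrac14\sigma^2(\omega^2+\pi^2T^2)\big].$$

The last two terms of Eq. (25) are needed only to first order. Their insertions into the propagator follow from Eq. (20) and the conformal Ward identity:

$$j^3\to\frac\alpha8\,(D^3+T^2D),\qquad j\mathcal E_\xi\to\frac{\alpha D}2\Big(\frac\pi8D^2+\frac{\pi T^2}{24}\Big).$$

The effect of an insertion is given by its residue at $r=t$. The residues of $c_{r-t}-c_r$ and of its cube are $1$ and $6c_t^2-2\pi^2T^2$. Also,
$$(6c_t^2-2\pi^2T^2)/s_t=(3\partial_t^2+\pi^2T^2)\,s_t^{-1}.$$
Hence an insertion $D$ changes $\ln S_\alpha$ by $-i$, and an insertion $D^3$ changes it by $-i(3\omega^2-\pi^2T^2)/4\pi^2$.

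Collecting all terms,

$$\begin{aligned}S_\alpha=-i\alpha e^{i\pi\alpha M}\Big\{1&+i\omega\bar\tau-\frac{\omega^2\bar\tau^2}{2}-\frac{\sigma^2}{4}(\omega^2+\pi^2T^2)\\&+i\alpha\Big[\frac{\tau_s'}{16}(\omega^2+\pi^2T^2)+\frac{\tau_\xi'}{96}(9\omega^2+\pi^2T^2)\Big]\Big\}.\end{aligned}\tag{26}$$

Thus ${\rm Re}\,\bar S=\sin\pi M-A_\omega\omega^2-A_T\pi^2T^2$, with the coefficients (14).

For $\Delta\ll T_K$, the delay $\tau_\xi\to2/T_*$ dominates and $\pi M\to L\Delta/T_K$. Equation (26) then reproduces Eq. (24), including its non-logarithmic terms.

### B. Finite Bias

To this order, $\psi_{\rm out}$ is a local polynomial in the incoming fields, whose dimension exceeds that of $\psi$ by at most 2. By Wick's theorem, $\bar S$ then depends on the distribution $pf_L+qf_R$ only through its particle density and its energy density.

These two densities are those of a Fermi function with
$$\mu_{\rm eff}=p\mu_L+q\mu_R,\qquad \pi^2T_{\rm eff}^2=\pi^2T^2+3pq\,V^2 .$$
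Measuring $\omega$ from $\mu_{\rm eff}$, we have
$$\int d\omega\,(f_L-f_R)=V,\qquad \int d\omega\,(f_L-f_R)\,\omega^2=\tfrac13\big[(1-3pq)V^3+\pi^2T^2V\big].$$
Substitution into Eq. (4) gives Eq. (12).

### C. Sign of the Coefficients

For ${\rm Re}\,w>0$ one has $w^w=\int dx\,\rho_L(x)e^{-wx}$, where $\rho_L\ge0$ is Landau's probability density [22]. We use this for $(2y)^{2y}$ in Eq. (7). The remaining $y$ integral is the Mellin representation of the Bessel function $K_0$, and

$$M'(\Delta)=\frac{2}{\pi T_K}\int dx\,\rho_L(x)\,e^{-x}K_0\Big(\frac{2\Delta e^{-x}}{T_K}\Big).\tag{27}$$

Thus $M'$ is positive and strictly decreasing, and it integrates to $\frac12$. It follows that $0<M<\frac12$ and $\tau_s'<0$. Moreover,

$$\tau_\xi'=-\frac{4T_K}{\Delta^3}-\frac{8\pi}{\Delta^3}\int_0^\Delta x\,[M'(x)-M'(\Delta)]\,dx<0 .$$

Finally, $\sigma^2$ is the variance of the delays $(\tau_s,\tau_\xi,0)$ with weights $(\frac14,\frac18,\frac58)$, so it is positive. Every term in Eq. (14) is therefore positive. Since $0<b\le1$, this proves (R.3).

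## VI. CONSEQUENCES FOR THE EXPERIMENTS

### A. Onset of Deviations from Scaling

For $T\gg T_*$, Eq. (11) becomes

$$\delta G(0,T)\simeq\frac{4\sqrt2}{3}\,b\sqrt{\frac{T}{T_K}}\Big[1+\frac3\pi\,\frac{\Delta^2}{TT_K}\ln\frac{\kappa T_K}{T}\Big],\tag{28}$$

where $\ln\kappa=\frac83+\frac13\ln2-\frac{5\pi}6-\gamma-\ln2\pi$, so $\kappa\simeq0.118$. This replaces the estimate $\Delta<(TT_K)^{1/2}$ of Ref. [2] by a quantitative criterion. Note that $T_K$ is defined by Eq. (7) and may differ by a numerical factor from the empirical crossover temperature used there.

The first correction is quadratic in $\Delta$ and logarithmically enhanced. For $L\gg1$ the conductance has a minimum at $T\simeq(3/\pi)LT_*$. On further cooling it rises to $2bL\Delta/T_K$.

### B. Saturation in Ti Constrictions

Some Ti samples were fitted in Ref. [2] to a constant plus a positive multiple of $[V^2+(2T_x)^2]^{1/4}$, with $T_x\gg T$. The scale $T_x$ was attributed to a splitting.

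This form has positive curvature at $V=0$. By (R.3), every defect with $T\ll\min(\Delta,T_*)$ contributes negative curvature, wherever it is located. *Within the model (2), a level splitting cannot produce the fitted line shape.*

A more general model can evade this conclusion. Suppose that there is a potential-scattering phase $\delta_0$, and that the two pseudospins have different weights $b_\pm$. In linear response, (R.1) then gives

$$\delta G=(b_++b_-)\cos2\delta_0\,\langle\bar S\rangle+(b_+-b_-)\sin2\delta_0\,\langle\mathcal G\rangle,\qquad \langle\mathcal G\rangle=4\sqrt g\,\Big(R-\frac gR\Big).\tag{29}$$

The brackets denote the average with $-f'(\omega)$, and $\langle\bar S\rangle$ is Eq. (11) divided by $2b$. The second term can have either sign and can dominate. Near the 2CK fixed point, it is what an explanation of the saturation by a splitting would have to rely on.

### C. Broad Distributions of Splittings

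Write Eq. (10) as
$$\bar S=\frac{\Delta}{T_K}\big[L\,\mathcal G+\varphi(z)\big].$$
The function $\varphi$ is real for $z<0$, is $O(z^2)$ at small $z$, and is $O(|z|^{1/2})$ at large $|z|$.

In the ensemble average, $\Delta\,d\Delta/T_K=dT_*/2$. Rotating the contour shows that $\int dT_*\,\varphi$ is $-i\omega$ times a real constant, so it does not affect the conductance.

For the other term, the Mellin transform of ${}_2F_1$ gives, for $0<\nu<1$,

$$\int_0^\infty\! dT_*\,T_*^{-\nu}(\mathcal G-1)=(-i\omega)^{1-\nu}\,\frac{\Gamma(\nu-1)\,\Gamma(\frac32-\nu)^2}{\pi\,\Gamma(2-\nu)} .$$

As $\nu\to0$, the real part is $-\frac\pi8|\omega|\,\{1+\nu[\ln(16/|\omega|)-2]\}$. The factor $L$ is generated by applying $\ln\Lambda+\partial_\nu$. Multiplying by $bP_0$ gives Eq. (15). Defects with $\Delta\gtrsim T_K$ contribute only $O(V^2)$, by (R.3).

The temperature dependence has the same sign, for any $b$. Equation (11) gives a leading term
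$$-2\pi bP_0\,T\ln(T_K/T)\int_0^\infty dg\,\big(1-\langle\mathcal G\rangle\big),$$
and the integral is positive because $|\mathcal G|\le1$.

A broad distribution therefore gives both the wrong exponent and the wrong sign for the Cu data. Self-selection of the nearly degenerate TLSs cannot account for Eq. (1) on average. Within this model, the splittings of the contributing defects must themselves be concentrated near zero.

## VII. CONCLUSIONS

### A. Summary

We have extended the $T^{1/2}$ theory of the 2CK zero-bias anomaly to a TLS with a level splitting. Equations (9)–(11) describe the whole crossover at $T_*$ in terms of $\Delta$, $T_K$ and $b$ alone. Equation (12) gives the low-energy conductance for all $\Delta/T_K$, including nonequilibrium effects.

These results make the 2CK interpretation more restrictive. A split defect must show a conductance maximum within its dip, and a broad distribution of splittings must invert the anomaly.

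### B. Open Questions and Outlook

For a central defect we have obtained the finite-bias conductance only for $T,|V|\ll\min(\Delta,T_*)$. At larger bias, the correlators following from Eqs. (17) and (18) must be evaluated in a double-step distribution, which we have not done.

We have not refitted the data or compared with numerical spectra. Equation (11) would be a natural form to use for both. Our results do not bear on the conductance transitions or the magnetic-field dependence of the Cu samples, nor on whether realistic TLSs reach the 2CK regime.

## APPENDIX A: EVALUATION OF THE INTEGRALS

**1. Equation (22).** Mehler's formula gives
$$\int_0^udt\,e^{i\omega t}(s_ts_{u-t})^{-1/2}=\pi\Phi(u),$$
which yields $I(0)$.

For $Y$, note that
$$\partial_v(e^{-T_*u}W)=-e^{-T_*u}W\big[T_*+\tfrac12(c_u+c_v)\big].$$
The finite part of the integral of this derivative vanishes. We may therefore replace $c_v-c_u$ by $-2(T_*+c_u)$. Writing $c_us_u^{-1/2}=-2\partial_us_u^{-1/2}$ and integrating by parts gives the stated form.

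**2. Equation (23).** Put $x=e^{-2\pi Tt}$, $y=e^{-2\pi Tv}$, $\beta=\frac12+g$ and $\mu=\beta-i\omega/2\pi T$. Then

$$I(\nu)=\frac{(2\pi T\epsilon)^\nu}{\sqrt{2\pi T}}\int_0^1\!\!\int_0^1\frac{x^{\mu+\nu-1}\,y^{\beta-1}\,dx\,dy}{(1-x)^{\frac12+\nu}(1-y)^{\frac12-\nu}(1-xy)^{\frac12+\nu}} .\tag{A1}$$

Expanding in powers of $xy$ gives

$$I(\nu)=\frac{(2\pi T\epsilon)^\nu}{\sqrt{2\pi T}}\,\frac{\Gamma(\frac12-\nu)\Gamma(\mu+\nu)\Gamma(\beta)}{\Gamma(\mu+\frac12)}\,X(\nu),$$

$$X(\nu)=\frac{\Gamma(\frac12+\nu)}{\Gamma(\beta+\frac12+\nu)}\;{}_3F_2\big(\beta,\tfrac12+\nu,\mu+\nu;\ \mu+\tfrac12,\beta+\tfrac12+\nu;\ 1\big).$$

Thomae's transformation [23] reads

$${}_3F_2(a,b,c;d,e;1)=\frac{\Gamma(e)\Gamma(d+e-a-b-c)}{\Gamma(e-a)\Gamma(d+e-b-c)}\,{}_3F_2(a,d-b,d-c;\,d,\,d+e-b-c;\,1).$$

Applied with the parameters in the order written above, it gives $X(\nu)=X(-\nu)$. Hence $X'(0)=0$, and Eq. (23) follows.

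**3. Equation (11).** Averaging with $-f'(\omega)$ replaces $e^{i\omega t}$ by $t/s_t=-x^{1/2}\ln x/(1-x)$. We again expand in $xy$ and use

$$\int_0^1dx\,(-\ln x)\,x^{m-1}(1-x)^{m'-1}=B(m,m')\,[\Psi(m+m')-\Psi(m)],$$

where $B$ is the Beta function. In the $n$th term of Eq. (A1), the $n$-dependent Gamma functions from the two integrals cancel. What remains is

$$\Gamma(\tfrac12+\nu)\Gamma(-\tfrac12-\nu)\sum_n\frac{(\frac12+\nu)_n}{n!}\big[\Psi(g+n+\tfrac12)-\Psi(g+n+1+\nu)\big].$$

We use $\Psi(m')-\Psi(m)=\int_0^1dy\,(y^{m-1}-y^{m'-1})/(1-y)$. The sum then becomes a difference of two Beta functions, and

$$\langle I(\nu)\rangle=\frac{(2\pi T\epsilon)^\nu}{\sqrt{2\pi T}}\,\frac{\pi\,\Gamma(\frac12-\nu)}{(\frac12+\nu)^2\cos\pi\nu}\Big[\frac{\Gamma(1+g+\nu)}{\Gamma(\frac12+g)}-\frac{\Gamma(\frac12+g)}{\Gamma(g-\nu)}\Big].\tag{A2}$$

At $\nu=0$ this gives $\langle\mathcal G\rangle$ in Eq. (29). Its derivative is

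$$-\langle I'(0)\rangle=\frac{4\pi^{3/2}}{\sqrt{2\pi T}}\Big\{\Big(R-\frac gR\Big)\Big[\ln\frac{\Lambda}{2\pi T}+3-\Psi(1+g)\Big]-\frac1R\Big\}.\tag{A3}$$

For $Y$ we use $c_v-c_u=s_t/(s_us_v)$, and the same cancellation occurs. The finite part is obtained by continuing analytically in the exponent of $1-xy$:

$$\begin{aligned}\langle Y\rangle&=-2\pi\sqrt{2\pi T}\,\big[B(g+1,-\tfrac32)-B(g+\tfrac32,-\tfrac32)\big]\\&=\frac{8\pi^{3/2}}{3}\sqrt{2\pi T}\,\Big[\big(\tfrac12-g\big)R+\big(\tfrac12+g\big)\frac gR\Big].\end{aligned}\tag{A4}$$

Inserting Eqs. (A3) and (A4) into Eq. (21) gives Eq. (11).

## APPENDIX B: BETHE-ANSATZ THERMODYNAMICS

Let $k(\zeta)=1/(2\pi\cosh\zeta)$, $L_n=T\ln(1+e^{\varepsilon_n/T})$ and $L_0=0$. The thermodynamic equations of the model are [17]

$$\varepsilon_n=-\delta_{n2}\,e^\zeta+k*(L_{n-1}+L_{n+1}),\qquad \lim_{n\to\infty}\frac{\varepsilon_n}n=\Delta,\qquad F=-(k*L_1)(\zeta_0),\tag{B1}$$

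where we write $e^{\zeta_0}=T_K/2\pi$. Their solution in a field has been studied before [17,24]. We derive here the forms needed above.

**1. Zero temperature.** Only $\varepsilon_2$ changes sign. It is positive for $\zeta<\zeta_F$, and we denote its positive part by $\varepsilon_2^+$.

Define $\tilde f(y)=\int d\zeta\,e^{2y\zeta}f(\zeta)$, so that $\tilde k=1/(2\cos\pi y)$. Eliminating the other $\varepsilon_n$ gives
$$\mathcal K*\varepsilon_2^+=\tfrac12\Delta-e^\zeta\qquad(\zeta<\zeta_F).$$
For imaginary $y$ the kernel factorizes as

$$\tilde{\mathcal K}=\frac{e^{2\pi|y|}}{4\cos^2\pi y}=Q(y)Q(-y),\qquad Q(y)=\frac{\Gamma(\frac12+y)^2}{2\pi}\Big(\frac ey\Big)^{2y}.$$

The function $Q$ is analytic and nonzero for ${\rm Re}\,y>0$ and tends to 1 at infinity. The solution that vanishes at $\zeta_F$ is

$$\tilde\varepsilon_2^+=\frac{\Delta\,e^{2y\zeta_F}}{2y(2y+1)Q(y)},\qquad e^{\zeta_F}=\frac{e\Delta}{\pi}.\tag{B2}$$

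Indeed, the poles of $\tilde{\mathcal K}\tilde\varepsilon_2^+$ at $y=0$ and $y=-\frac12$ reproduce the two driving terms.

The ground-state energy is $F_0=-(k*k*\varepsilon_2^+)(\zeta_0)$, and $M=-\partial_\Delta F_0$ is Eq. (7). The double pole at $y=\frac12$ gives its small-$\Delta$ form. Equation (B2) also implies $\varepsilon_2'(\zeta_F)=-\Delta$ and $\tilde\varepsilon_2^+(\frac12)=\Delta^2/2$. Hence $\varepsilon_1\to\Delta^2e^{-\zeta}/2\pi$ as $\zeta\to\infty$.

**2. Order $T^2$.** Thermal corrections arise in the two regions where some $\varepsilon_n$ is small.

Near $\zeta_F$, the Sommerfeld expansion adds a source $w\,\delta(\zeta-\zeta_F)$ to $L_2$, with $w=\pi^2T^2/6\Delta$. By the same factorization, this changes $\tilde L_2$ by $w\,e^{2y\zeta_F}/Q(y)$. The free energy changes by

$$\delta F_1=-w\,\Delta M'=-\frac{\pi^2T^2}{6}M' .\tag{B3}$$

At large $\zeta$, write $L_1=\varepsilon_1+r$ with $r=T\ln(1+e^{-\varepsilon_1/T})$. This term is appreciable only for $e^\zeta\gtrsim\Delta^2/T$. At smaller $\zeta$,
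$$k*r=\rho\,e^\zeta,\qquad \rho=\frac1\pi\int d\zeta\,e^{-\zeta}r=\frac{\pi^2T^2}{6\Delta^2}.$$

It contributes $-\rho e^{\zeta_0}$ to $F$ directly. It also multiplies the driving term of $\varepsilon_2$ by $1-\rho$, which is equivalent to $T_K\to(1-\rho)T_K$ in $F_0$. By homogeneity,
$$T_K\,\partial_{T_K}F_0=F_0+\Delta M=\int_0^\Delta xM'(x)\,dx .$$
Therefore

$$\delta F_2=-\frac{\pi^2T^2}{6\Delta^2}\Big[\frac{T_K}{2\pi}+\int_0^\Delta xM'(x)\,dx\Big].\tag{B4}$$

Adding the two contributions gives

$$F=F_0-\frac{\pi T^2}{12}\Big(\tau_s+\frac{\tau_\xi}2\Big),\tag{B5}$$

with $\tau_s$ and $\tau_\xi$ as in Eq. (13).
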